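\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square $}\smallskip}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\one}{{\mathbf{1}}}

\begin{document}

\Large
\begin{center}
{\bf On generalized quadrangles with five points on a line.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\normalsize

\small
{\sc Abstract}:
We show that there is no generalized quadrangle of order $(4,12)$, one of the
two open cases with five points on a line. The points opposite to a fixed
point would generate an integral lattice of dimension $9$. Moment identities
embed this lattice into $\Z^9$ and then lead to a contradiction.
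\normalsize

\section{Introduction.}

Generalized quadrangles go back to Tits; the standard reference for the
finite ones is the book by Payne and Thas \cite{PT}.
A {\bf generalized quadrangle} of order $(s,t)$ is a geometry of points and
lines in which every line has $s+1$ points, every point is on $t+1$ lines,
two points are on at most one line, and a point outside a line $\ell$ is
collinear with exactly one point of $\ell$.
Interchanging points and lines gives a quadrangle of order $(t,s)$.
A basic problem is to decide which orders occur.
For $s,t>1$ the classical necessary conditions are
$$ s+t \mbox{ divides } st(s+1)(t+1), \qquad t\leq s^2, \qquad s\leq t^2 $$
(see \cite[Section 1.2]{PT}).

For $s=2$ all orders allowed by these conditions occur.
For $s=3$ they leave $t=1,3,5,6,9$, and Dixmier and Zara \cite{DZ}
excluded $t=6$. Other proofs, which apply to all strongly regular graphs with
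the corresponding parameters, are given in \cite{Hae} and \cite{ASS}.
As far as we know, $(3,6)$ and its dual have remained the only orders that
satisfy the classical conditions and are known to be impossible.

For $s=4$ the conditions leave
$$ t\in \{ 1,2,4,6,8,11,12,16 \} .$$
There are examples for all these values except $t=11$ and $t=12$, and these two
are the smallest open cases (see \cite[Chapter 6]{PT}).
Earlier work on order $(4,12)$ restricts the possible symmetries. For instance
Afton and Swartz \cite{AS} show that the automorphism group can be
transitive neither on points nor on lines.
Here we prove, with no assumption on automorphisms, that a
quadrangle of order $(4,12)$ does not exist (see Theorem \ref{main}).
The case $t=11$ remains open.

The idea comes from the work of Bannai, Munemasa and Venkov \cite{BMV} and of
Nebe and Venkov \cite{NV} on tight spherical designs. They evaluate the
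moments of a design on the dual of the lattice that it generates, and
so restrict this lattice until it is essentially unimodular.
We apply this to the points opposite to a fixed point of the quadrangle,
projected to an eigenspace of their collinearity graph.
The eigenvalues of such subconstituents are classical \cite{CGS}, and a Euclidean
representation was used for order $(3,6)$ in \cite{ASS}.
Closest to our approach is the recent paper \cite{Aki} by Akiyama, who excludes the
strongly regular graph with parameters $(266,45,0,9)$ by means of a maximal
overlattice of a lattice attached to its second subconstituent.
In our case the overlattice turns out to be $\Z^9$ (Theorem \ref{Z9}).
Its coordinates provide polynomials of degree $2$ and $3$ for which
an eigenvalue inequality has to be sharp (Lemma \ref{sharp}).

The proof needs no computer. Apart from the axioms we only use the
classification of the positive definite unimodular lattices of dimension $9$ and $10$.

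\section{General equalities.}

Let $\cQ$ be a generalized quadrangle of order $(s,t)$ with $s>1$.
We write $x\sim y$ if $x$ and $y$ are distinct collinear points, and then call
them neighbours. The common neighbours of two points $x\sim y$ are the $s-1$ other
points on their line. Two non-collinear points have $t+1$ common neighbours.

Fix a point $o$. Let $N$ be the set of its $s(t+1)$ neighbours and
let $X$ be the set of points that are not collinear with $o$, so
$$|X| = s^2t .$$
A line through a point of $X$ consists of one point of $N$ and $s$ points of $X$.
Let $H$ be the $X\times X$ matrix and $M$ the $X\times N$ matrix with entry $1$ for
neighbours and $0$ otherwise. Their row sums are $(s-1)(t+1)$ and $t+1$.
We denote all-one matrices by $J$ and the all-one vector by $\one$.

The entries of $H^2+MM^{tr}$ count the common neighbours of two points of $X$. This gives
\begin{equation}\label{MM}
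MM^{tr} = (t+1)J - (H-(s-1)I)(H+(t+1)I) .
\end{equation}
Now let $x\in X$ and $p\in N$. If $x\sim p$, they have $s-1$ common neighbours in $X$.
Otherwise exactly one of their $t+1$ common neighbours is on the line $op$, and the
other $t$ lie in $X$. Hence
\begin{equation}\label{HM}
(H+(t+1-s)I)M = tJ .
\end{equation}
Multiplying (\ref{MM}) by $H+(t+1-s)I$ and using (\ref{HM}), we see that
the eigenvalues of $H$ on $\one^{\perp}$ are among
$$ s-1, \qquad s-1-t, \qquad -t-1 .$$
Let $E$ be the orthogonal projection of $\R^X$ onto the eigenspace for $-t-1$.

\begin{lemma}\label{vectors}
Put $n:=t(s-1)(s^2-t)/(s+t)$.
There are vectors $\bar{x}$ $(x\in X)$, not necessarily distinct,
that span $\R^n$ and have Gram matrix $s(s+t)E$. Their inner products are
$$ (\bar{x},\bar{y}) = \left\{ \begin{array}{ll}
(s-1)(s^2-t)/s & \mbox{ if } x=y, \\
-(s^2-t)/s & \mbox{ if } x\sim y, \\
(s+t)/s - (MM^{tr})_{xy} & \mbox{ otherwise.}
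\end{array} \right. $$
For all $\alpha \in \R^n$ and $x\in X$ we have
$$\begin{array}{ll}
(D1) & \sum_{y\in X} \bar{y} = 0, \\[1mm]
(D2) & \sum_{y\in X} (\bar{y},\alpha )\, \bar{y} = s(s+t)\, \alpha , \\[1mm]
(DH) & \sum_{y\in X,\ y\sim x} \bar{y} = -(t+1)\, \bar{x} .
\end{array}$$
\end{lemma}

\bew
Consider the matrix
$$G:=(H-(s-1)I)(H+(t+1-s)I) - \frac{(s-1)t}{s} J .$$
It annihilates $\one$ and the eigenspaces for $s-1$ and $s-1-t$, and it acts as
$s(s+t)$ on the eigenspace for $-t-1$. So $G=s(s+t)E$ is positive semidefinite
and hence a Gram matrix. By (\ref{MM})
$$G = s(s-1)I - sH + \frac{s+t}{s}J - MM^{tr} .$$
Since $(MM^{tr})_{xx}=t+1$ and $(MM^{tr})_{xy}=1$ for $x\sim y$, the entries of
$G$ are as stated. The rank of $G$ is its trace divided by $s(s+t)$, which is $n$.
As the vectors $\bar{x}$ span $\R^n$, the three identities follow from $G\one =0$,
$G^2=s(s+t)G$ and $HG=-(t+1)G$.
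\eb

For a function $g:X\to \R$ we put
$$\Phi (g) := (s-1) \sum_{x\in X} g(x)^2 + \frac{s-1}{s^2} \Big( \sum_{x\in X} g(x) \Big)^2
- \sum_{x\sim y} g(x)g(y) .$$
Here and below a sum over $x\sim y$ runs over the ordered pairs of neighbours in $X$.

\begin{lemma}\label{Phi}
For all $g:X\to \R$
$$\Phi (g) \geq \frac{1}{s} \Big\| \sum_{x\in X} g(x)\bar{x} \Big\|^2 \geq 0 .$$
If $\Phi (g)=0$, then
$$Hg=(s-1)g+\frac{s-1}{s^2}\Big( \sum_{x\in X} g(x)\Big) \one .$$
\end{lemma}

\bew
The matrix of the quadratic form $\Phi$ is $(s-1)I+\frac{s-1}{s^2}J-H$.
It annihilates $\one$, and on the three eigenspaces of $H$ in $\one^{\perp}$ it acts as
$0$, $t$ and $s+t$. So it is positive semidefinite and
$$\Phi (g) \geq (s+t)\, g^{tr}Eg = \frac{1}{s}\, g^{tr}Gg ,$$
which is the inequality. If $\Phi (g)=0$, then $g$ lies in the kernel of this matrix.
\eb

If $s$ divides $t$, all inner products in Lemma \ref{vectors} are integers.
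We then study the integral lattice $\Lambda := \langle \bar{x} \mid x\in X \rangle _{\Z}$
through its dual lattice $\Lambda ^*$. The norm of a vector $\alpha$ is $(\alpha ,\alpha )$.

\begin{kor}\label{dual}
Assume that $s$ divides $t$ and that $t<s^2$. Then $s(s+t)\Lambda ^* \subset \Lambda$, and
every nonzero $\alpha \in \Lambda ^*$ satisfies
$$(\alpha ,\alpha ) \geq \frac{s(t+2-s)}{(s-1)(s+t)} .$$
\end{kor}

\bew
The numbers $f(x):=(\bar{x},\alpha )$ are integers, so the inclusion follows from $(D2)$.
Put $g:=|f|$. Again by $(D2)$
$$m:=\sum_{x\in X} g(x)^2 = s(s+t)(\alpha ,\alpha ) > 0 ,$$
and $\sum_{x} g(x)\leq m$ since $g$ is integral. From $(DH)$ we get
$$\sum_{x\sim y} g(x)g(y) \geq - \sum_{x\sim y} f(x)f(y) = (t+1)m .$$
Therefore $0\leq \Phi (g) \leq (s-1)m+\frac{s-1}{s^2}m^2-(t+1)m$,
which means that $m\geq s^2(t+2-s)/(s-1)$.
\eb

\section{The lattice of a quadrangle of order $(4,12)$.}

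From now on let $(s,t)=(4,12)$. Then $|X|=192$ and $n=9$. Every point of $X$ has
$39$ neighbours in $X$, and
$$(\bar{x},\bar{x})=3, \qquad (\bar{x},\bar{y})=-1 \mbox{ for } x\sim y .$$
The constant in $(D2)$ is $64$. By Corollary \ref{dual} we have
$64\Lambda ^*\subset \Lambda$, and the nonzero vectors of $\Lambda ^*$ have norm at least $5/6$.

Choose an integral lattice $L\subset \R^9$ that contains $\Lambda$ and is maximal with this property.
Then $\Lambda \subset L\subset L^*\subset \Lambda ^*$.

\begin{lemma}\label{det}
$|L^*/L| \in \{ 1,2 \}$.
\end{lemma}

\bew
The group $L^*/L$ is a $2$-group, because $64L^*\subset L$.
By maximality no vector of $L^*\setminus L$ has integral norm.
If $z\in L^*$ had order $4$ modulo $L$, then $2z$ would be such a vector, since
$(2z,2z)=(4z,z)\in \Z$. So $2L^*\subset L$.
It follows that $z+L\mapsto (z,z)+\Z$ is a homomorphism from $L^*/L$ to $\frac{1}{2}\Z /\Z$,
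and by maximality it is injective.
\eb

We use that for $k=9,10$ the only positive definite unimodular lattices of dimension $k$ are
$\Z^k$ and $E_8\perp \Z^{k-8}$ (see \cite{Kne} or \cite[Chapter 16]{CS}).

\begin{theorem}\label{Z9}
$L\cong \Z^9$.
\end{theorem}

\bew
If $L$ is unimodular, then it is $\Z^9$ or $E_8\perp \Z$.

Otherwise $L^*=L+\Z z$ with $(z,z)\in \frac{1}{2}+\Z$ by Lemma \ref{det}.
Adjoin a vector $r$ of norm $2$ orthogonal to $L$. Then
$$U:=(L\perp \Z r)+\Z (z+\textstyle\frac{1}{2}r)$$
is unimodular of dimension $10$, and $L$ is the orthogonal complement of $r$ in $U$.
Assume that $r=e-e'$ for two orthogonal vectors $e,e'\in U$ of norm $1$.
Then the projection $\frac{1}{2}(e+e')$ of $e$ lies in $L^*\subset \Lambda ^*$ and has
norm $1/2<5/6$, which is impossible.
Hence $U=E_8\perp \Z^2$ with $r\in E_8$, and $L\cong E_7\perp \Z^2$.

It remains to exclude $L=L_0\perp \Z^k$ with $L_0$ even and $k\leq 2$.
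Here every $\bar{x}$ has a nonzero component in $\Z^k$, because its norm is odd.
Summing $(D2)$ over the standard basis $e_1,\ldots ,e_k$ of $\Z^k$ we find
$$192 \leq \sum_{i=1}^k \sum_{x\in X} (\bar{x},e_i)^2 = 64k \leq 128 ,$$
a contradiction.
\eb

\section{Nonexistence for order $(4,12)$.}

By Theorem \ref{Z9} we may write $\bar{x}=(x_1,\ldots ,x_9)\in \Z^9$.
Three coordinates are $\pm 1$ and the others vanish. Let $S(x):=\{ i \mid x_i\neq 0\}$ be the
support. The identities $(D1)$ and $(D2)$ become
\begin{equation}\label{mom}
\sum_{x\in X} x_i=0, \qquad \sum_{x\in X} x_ix_j = 64\, \delta _{ij} .
\end{equation}
If $x\sim y$ then $(\bar{x},\bar{y})=-1$, so one of the following holds.
\begin{itemize}
\item[(a)] $S(x)\cap S(y)=\{ j\}$ for some $j$, and $y_j=-x_j$.
\item[(b)] $S(x)=S(y)$, and $\bar{x}$ and $\bar{y}$ agree in exactly one of their three
nonzero coordinates.
\end{itemize}
In case (b) we call the neighbours $x$ and $y$ {\bf twins}.

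\begin{lemma}\label{sharp}
For $i\neq j$ we have
$$\sum_{x\in X} x_ix_j^2=0 \quad \mbox{ and } \quad \sum_{x\in X} x_i^2x_j^2=16 .$$
Moreover for all $x\in X$ and all $j$
$$\sum_{y\in X,\ y\sim x} y_j^2 = 3x_j^2+12 .$$
\end{lemma}

\bew
We apply Lemma \ref{Phi} to the functions
$$u_j(x):=x_j^2 \quad \mbox{ and } \quad w_{ij}(x):=x_i\big( x_j^2-\textstyle\frac{1}{4}\big) \quad (i\neq j).$$
Recall that now
$$\Phi (g)=3\sum_{x} g(x)^2+\frac{3}{16}\Big( \sum_{x} g(x)\Big)^2-\sum_{x\sim y}g(x)g(y) .$$
Put $c_{ij}:=\sum_{x} x_ix_j^2$ and $C:=\sum_{i,j}c_{ij}^2$.
By (\ref{mom}) we have $c_{jj}=0$ and $\sum_x w_{ij}(x)=c_{ij}$.
There are $192\cdot 39=7488$ ordered pairs of neighbours in $X$. Let $\tau$ of them be pairs of twins.

Since $\sum_j u_j(x)u_j(y)=|S(x)\cap S(y)|$, we obtain
$$\sum_j \Phi (u_j) = 9\Big( 3\cdot 64+\frac{3}{16}\cdot 64^2\Big) -(7488+2\tau ) = 1152-2\tau .$$
For $i\in S(x)\cap S(y)$ we have
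$$\sum_{j\neq i} \Big( x_j^2-\frac{1}{4}\Big) \Big( y_j^2-\frac{1}{4}\Big)
= \big( |S(x)\cap S(y)|-1\big) -\frac{2}{4}-\frac{2}{4}+\frac{8}{16} ,$$
and therefore, summing over all ordered pairs $i\neq j$,
$$\sum_{i\neq j} w_{ij}(x)w_{ij}(y) = (\bar{x},\bar{y})\Big( |S(x)\cap S(y)|-\frac{3}{2}\Big) .$$
This is $9/2$ for $x=y$, it is $1/2$ in case (a), and $-3/2$ in case (b). Hence
$$\sum_{i\neq j}\Phi (w_{ij}) = 3\cdot 192\cdot \frac{9}{2}+\frac{3}{16}C
-\frac{7488-\tau }{2}+\frac{3\tau }{2} = 2\tau -1152+\frac{3}{16}C .$$
When we add the two results, $\tau$ and the constants cancel:
$$\sum_j \Phi (u_j)+\sum_{i\neq j}\Phi (w_{ij}) = \frac{3}{16}C .$$
On the other hand $\sum_x u_j(x)\bar{x}=(c_{1j},\ldots ,c_{9j})$.
So Lemma \ref{Phi} gives $\sum_j\Phi (u_j)\geq \frac{1}{4}C$, and also $\Phi (w_{ij})\geq 0$.
As $\frac{1}{4}>\frac{3}{16}$, this forces $C=0$, which is the first claim,
and $\Phi (u_j)=\Phi (w_{ij})=0$ for all $i\neq j$.

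By Lemma \ref{Phi} it follows that $\sum_x w_{ij}(x)\bar{x}=0$.
The $i$-th coordinate of this vector is $\sum_x x_i^2x_j^2-16$, which gives the second claim.
Finally the same lemma yields $Hu_j=3u_j+12\cdot \one$, and this is the last claim.
\eb

\begin{kor}\label{twins}
Let $x\in X$ and $j\in S(x)$.
\begin{itemize}
\item[(i)] There is exactly one twin $x^{(j)}$ of $x$ whose $j$-th coordinate is $x_j$.
In particular $x$ has exactly three twins.
\item[(ii)] Exactly $12$ neighbours $y\in X$ of $x$ satisfy $S(x)\cap S(y)=\{ j\}$.
\end{itemize}
\end{kor}

\bew
Let $x$ have $a$ neighbours $y\in X$ with $y_j=x_j$ and $b$ with $y_j=-x_j$.
Lemma \ref{sharp} gives $a+b=15$ and $(DH)$ gives $a-b=-13$. So $a=1$ and $b=14$.
A neighbour with $y_j=x_j$ is a twin of $x$, which proves (i).
Two of the $14$ neighbours with $y_j=-x_j$ are the other two twins of $x$.
The remaining $12$ belong to case (a), which proves (ii).
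\eb

\begin{lemma}\label{steiner}
The distinct supports $S(x)$, $x\in X$, form a Steiner triple system on $\{ 1,\ldots ,9\}$,
i.e. any two indices lie in exactly one of them.
\end{lemma}

\bew
Let $x\in X$ and $T:=S(x)=\{ j,k,l\}$, and let $X_T$ be the set of points of $X$ with support $T$.
We estimate the size of
$$Z:=\{ y\in X \mid S(y)\cap T=\{ j\} ,\ y_j=-x_j \}$$
in two ways.

By (\ref{mom}) there are $32$ points $y\in X$ with $y_j=-x_j$.
By Lemma \ref{sharp}, exactly $8$ of them have $y_k\neq 0$ and exactly $8$ have $y_l\neq 0$.
The involution $y\mapsto y^{(k)}$ of $X_T$ changes the sign of the $j$-th coordinate,
so half of the points of $X_T$ have $y_j=-x_j$. Thus
$$|Z| = 32-8-8+\frac{1}{2}|X_T| .$$

The points $x$ and $x^{(j)}$ have the same support and the same $j$-th coordinate.
By Corollary \ref{twins} (ii) each of them has $12$ neighbours in $Z$.
They are collinear, so they have only two common neighbours in $X$.
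Hence $|Z|\geq 22$, and therefore $|X_T|\geq 12$.

So every support that occurs does so at least $12$ times.
By Lemma \ref{sharp} any two indices lie in the supports of exactly $16$ points of $X$.
These $16$ points must therefore all have the same support.
\eb

\begin{theorem}\label{main}
There is no generalized quadrangle of order $(4,12)$.
\end{theorem}

\bew
The number of lines that meet $X$ is $192\cdot 13/4=624$.
By Corollary \ref{twins} there are only $192\cdot 3/2=288$ unordered pairs of twins, and each
pair is on one line. So some line meets $X$ in four points no two of which are twins.
Let $T_1,\ldots ,T_4$ be their supports.

By (a), any two of these triples meet in exactly one index, and
the two vectors have opposite signs there. In particular no index lies in three of the triples.
So the six indices $p_{ab}\in T_a\cap T_b$ ($1\leq a<b\leq 4$) are distinct, and
each $T_a$ consists of three of them. Let $R$ be the set of the remaining three indices.

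In the Steiner triple system of Lemma \ref{steiner}, the index $p_{12}$ lies in four triples.
Two of these are $T_1$ and $T_2$, which cover $p_{13},p_{14},p_{23},p_{24}$.
The other two cover $p_{34}$ and the three elements of $R$.
So one of them consists of $p_{12}$ and two elements of $R$.
The same holds for each of the six indices $p_{ab}$.
This gives six different triples that contain a pair from $R$.
But $R$ has only three pairs, and each is in exactly one triple, a contradiction.
\eb

Together with duality and the classical conditions this gives the following list.

\begin{kor}
If there is a generalized quadrangle of order $(4,t)$ or $(t,4)$ with $t$ finite, then
$$t\in \{ 1,2,4,6,8,11,16\} .$$
\end{kor}

Only $t=11$ is undecided. In that case Lemma \ref{vectors} gives $176$ vectors of norm $15/4$
in $\R^{11}$. They do not generate an integral lattice, so the argument above does not apply to them.

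\end{document}
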